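\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}{Remark}[section]

\def\PP{\mathbb{P}}
\def\CC{\mathbb{C}}
\def\ket#1{\vert #1\rangle}
\def\cO{\mathcal{O}}
\def\cR{\mathcal{R}}
\def\cH{\mathcal{H}}
\def\cU{\mathcal{U}}
\def\sH{\mathsf{H}}
\def\sX{\mathsf{X}}
\def\sT{\mathsf{T}}
\def\ep{\varepsilon}
\def\ii{\mathrm{i}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\title[Free fermions and the inhomogeneous TASEP]{Free fermions and multi-time distributions of the inhomogeneous TASEP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The totally asymmetric simple exclusion process stays solvable when it carries three sequences of parameters, attached to particles, positions and time.
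We express its joint law at any finite set of space-time points, from any initial partition, as a contour integral of a Fredholm determinant.
For the step initial condition, we deduce that the space-time height field converges in finite-dimensional distributions to the KPZ fixed point with narrow wedge initial data.
The parameters need only be bounded and separated.

\smallskip
\noindent\textbf{MSC Classes.} 60K35, 82C22, 05E05
\end{abstract}
\maketitle

\section{Introduction}

The \textit{totally asymmetric simple exclusion process} (TASEP) is a randomly growing partition $\lambda(t)$, whose $j$-th particle stands at $\lambda_j(t)-j$.
It has a solvable inhomogeneous version in which the box in row $j$ and column $i$ is added at the rate $b_j-a_i$, and in which time may advance by discrete steps with further parameters $c_t$.
This version contains exponential and geometric last passage percolation with row and column parameters.
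Its transition probabilities are multiparameter Grothendieck polynomials \cite{IMS}.

The parameters relevant to the event $\lambda_k(t)\ge m$ are collected in the function
\begin{equation}\label{eq:g}
g_{t,m,k}(y)=\varphi_1(y)\cdots\varphi_t(y)\,\frac{\prod_{j=1}^k(b_j-y)}{\prod_{i=1}^m(y-a_i)},
\end{equation}
where $\varphi_n(y)$ is $e^{c_ny}$, $y-c_n$ or $(c_n-y)^{-1}$, according to the type of the $n$-th step.
If $a_i<0<b_j$, we write
\begin{equation}\label{eq:HXT}
\log\frac{g_{t,m,k}(y)}{g_{t,m,k}(0)}=\sH y+\sX y^2-\frac{\sT}{3}y^3+O(y^4).
\end{equation}
For example, in continuous time with $c_n=1$,
\[
\sH=t-\sum_{i\le m}\frac1{|a_i|}-\sum_{j\le k}\frac1{b_j},\quad
2\sX=\sum_{i\le m}\frac1{a_i^2}-\sum_{j\le k}\frac1{b_j^2},\quad
\sT=\sum_{i\le m}\frac1{|a_i|^3}+\sum_{j\le k}\frac1{b_j^3}.
\]

The problem we solve is to find the joint law of this process at several times, together with its scaling limit.
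It turns out that $\sH,\sX,\sT$ serve as height, space and time, and that in these coordinates the limit does not depend on the environment.
We obtain:
\begin{itemize}
\item a free-fermionic presentation of the time evolution and of the indicator of $\lambda_k\ge m$ (Propositions \ref{prop:evol}, \ref{prop:ind}),
\item determinantal formulas for $\PP(\lambda_{k_\ell}(t_\ell)\ge m_\ell,\ 1\le\ell\le s)$, for all parameters, all initial partitions and all choices of points (Theorems \ref{thm:finite}, \ref{thm:Fred}),
\item convergence of the space-time height field to the KPZ fixed point, for the step initial condition and arbitrary bounded, separated sequences of parameters (Theorem \ref{thm:KPZ}).
\end{itemize}
The last result concerns finite-dimensional distributions.
It does not assume that the parameters are periodic, stationary or slowly varying, or even that their empirical distributions converge.

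\subsection{Relation to previous research}

Dieker--Warren \cite{DW} found determinantal transition kernels for discrete-time TASEPs with particle parameters.
Iwao--Motegi--Scrimshaw \cite{IMS} derived such kernels from free fermions, introduced position parameters through canonical Grothendieck polynomials, and computed joint laws at a fixed time.
Proposition \ref{prop:evol} is a form of their result, and we include a short proof.
The state vectors and their straightening rule are multiparameter versions of those in Iwao \cite[\S 2.5]{Iwao}.

Fluctuations in inhomogeneous environments have been studied at one point, or along space-like paths, by Gravner--Tracy--Widom \cite{GTW}, Borodin--P\'ech\'e \cite{BP} and Knizel--Petrov--Saenz \cite{KPS}, among others.
For general initial data at a fixed time, Matetski--Quastel--Remenik \cite{MQR} found a kernel given by the hitting law of a random walk.
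Bisi--Liao--Saenz--Zygouras \cite{BLSZ} extended it to particle and time parameters.
Our kernel $\chi_\mu$ is of this kind.

Multi-time formulas for homogeneous models are due to Baik--Liu \cite{BL}, Johansson--Rahman \cite{JR1} and Liu \cite{Liu}.
The use of one auxiliary contour integral per observation comes from these papers, and the contours of Section \ref{sec:limit} have the shape of the Bethe root curves in \cite{BL}.
The work closest to ours is Johansson--Rahman \cite{JR2}.
It treats geometric last passage percolation with two sequences of parameters, and finds the two-time limit when finitely many parameters are perturbed.
To our knowledge, no multi-time formula was known with all three sequences present, and no multi-time limit theorem was known for general sequences, even in last passage percolation.
To identify our limit we use the homogeneous case, as proved by Dauvergne--Vir\'ag \cite{DV}.

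\subsection{Organization of the paper}

Section \ref{sec:model} defines the process.
In Section \ref{sec:fermion} we realize it on a finite-dimensional Fock space, and in Section \ref{sec:det} we derive the determinantal formulas.
Section \ref{sec:coord} states the limit theorem and studies the coordinates $\sH,\sX,\sT$.
Section \ref{sec:limit} contains the asymptotic analysis.

\section{The inhomogeneous TASEP}\label{sec:model}

Fix bounded real sequences $(a_i)_{i\ge1}$, $(b_j)_{j\ge1}$ with $\sup a_i<\inf b_j$.
A state is a partition $\lambda$, and we put $\lambda_0=\infty$.

\begin{defi}
A \textit{step} has a parameter $c$, a \textit{symbol} $\varphi(y)$, and one of the following three types.
\begin{enumerate}
\item[(C)] $c>0$ and $\varphi=e^{cy}$. During a time $c$, each $\lambda_j$ jumps from $i-1$ to $i$ at the rate $b_j-a_i$, provided that $\lambda_{j-1}\ge i$.
\item[(B)] $c<\inf a_i$ and $\varphi=y-c$. For $j=1,2,\dots$ in turn, $\lambda_j$ jumps from $i-1$ to $i$ with probability $(b_j-a_i)/(b_j-c)$, provided that the new value of $\lambda_{j-1}$ is at least $i$.
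\item[(G)] $c>\sup b_j$ and $\varphi=(c-y)^{-1}$. Independently, each $\lambda_j$ attempts successive unit jumps, and the jump from $i-1$ to $i$ succeeds with probability $(b_j-a_i)/(c-a_i)$. It stops at the first failure, or at the old value of $\lambda_{j-1}$.
\end{enumerate}
\end{defi}

Take any sequence of independent steps, with parameters $c_t$ and symbols $\varphi_t$.
The types may be mixed.
Let $\lambda(t)$ be the state after $t$ steps from $\lambda(0)=\mu$, and put $\Phi_t=\varphi_1\cdots\varphi_t$.
The \textit{step initial condition} is $\mu=\emptyset$.

\begin{example}\label{ex:lpp}
Let $\mu=\emptyset$.
If all steps have type \textup{(C)}, then $\lambda_k(t)\ge m$ if and only if $L(m,k)\le c_1+\dots+c_t$, where $L$ is the last passage time for independent exponential weights of rates $b_j-a_i$.
If all steps have type \textup{(B)} with the same $c$, then $\lambda_k(t)\ge m$ if and only if $L(m,k)+m\le t$, where the weights are now geometric on $\{0,1,\dots\}$ with ratios $(a_i-c)/(b_j-c)$.
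\end{example}

\section{Free-fermionic presentation of the process}\label{sec:fermion}

Fix $N\ge1$ and $M\ge\max(\mu_1,1)$.
The truncated vector $(\min(\lambda_j,M))_{j\le N}$ is a Markov chain, which obeys the same rules with $\lambda_0=M$.
In this section $\lambda$ denotes a state of that chain, and $p_t(\lambda,\nu)$ is its transition probability in the $t$-th step.

\subsection{The Fock space}

Put
\[
f_{m,k}(y)=\frac{\prod_{i=1}^m(y-a_i)}{\prod_{j=1}^k(b_j-y)},
\]
so that $g_{t,m,k}=\Phi_t/f_{m,k}$ and
\begin{equation}\label{eq:three}
f_{m+1,j}+f_{m,j-1}=(b_j-a_{m+1})f_{m,j}.
\end{equation}
Let $\cO$ be the ring of germs of holomorphic functions at the finite set $\{a_1,\dots,a_M,b_1,\dots,b_N\}$.
Every $\varphi_t$ is a unit of $\cO$.
Our one-particle space and Fock space are
\[
\cR=f_{0,N}\cO/f_{M,0}\cO,\qquad \mathcal{F}=\textstyle\bigwedge^N\cR.
\]
The space $\cR$ has dimension $M+N$, and $\cO$ acts on it by multiplication.
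For a linear map $X$ we write $\widehat X=\bigwedge^NX$, so that $\widehat{XY}=\widehat X\widehat Y$.

Define $e_j(m)=f_{m,j}/f_{m,0}(b_j)$ for $1\le j\le N$, $e_0(m)=f_{m,0}$, and
\[
\ket\lambda=e_1(\lambda_1)\wedge e_2(\lambda_2)\wedge\dots\wedge e_N(\lambda_N)\in\mathcal{F}.
\]
The definitions give the \textit{straightening rule}
\begin{equation}\label{eq:str}
(y-b_j)e_j(m)=(b_j-a_{m+1})\bigl(e_j(m+1)-e_j(m)\bigr)\in\CC\,e_{j-1}(m).
\end{equation}
Note also that $e_0(M)=0$ in $\cR$.

\subsection{Time evolution}

\begin{prop}\label{prop:evol}
We have $\widehat{\varphi_t}\ket\lambda=\prod_{j=1}^N\varphi_t(b_j)\cdot\sum_\nu p_t(\lambda,\nu)\ket\nu$.
\end{prop}
\begin{proof}
Write $c=c_t$ and $\phi_j=\varphi_t/\varphi_t(b_j)$.
We have to expand $\bigwedge_j\phi_je_j(\lambda_j)$.

(C) Let $Y$ be the derivation of $\mathcal{F}$ induced by multiplication by $y$.
Then $(Y-\sum b_j)\ket\lambda$ is a sum of $N$ terms, the $j$-th having $(y-b_j)e_j(\lambda_j)$ as its $j$-th factor.
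By \eqref{eq:str}, this term vanishes if $\lambda_j=\lambda_{j-1}$.
Otherwise it equals $(b_j-a_{\lambda_j+1})(\ket\nu-\ket\lambda)$, where $\nu$ is $\lambda$ with a box added in row $j$.
So $Y-\sum b_j$ acts as the generator, and we exponentiate.

(B) We have $\phi_je_j(m)=e_j(m)+(y-b_j)e_j(m)/(b_j-c)$.
By \eqref{eq:str} this is $(1-q)e_j(m)+qe_j(m+1)$ with $q=(b_j-a_{m+1})/(b_j-c)$.
It may instead be replaced by $e_j(m)$ when the preceding factor is $e_{j-1}(m)$, or when $j=1$ and $m=M$.
Expanding the factors in the order $j=1,\dots,N$ gives the rule (B).

(G) With $q=(b_j-a_{m+1})/(c-a_{m+1})$, one checks that
\[
\phi_je_j(m)=(1-q)e_j(m)+q\,\phi_je_j(m+1).
\]
Moreover, $\phi_je_j(m)-e_j(m)=(y-b_j)e_j(m)/(c-y)$ is a multiple of $\varphi_te_{j-1}(m)$.
Expand the factors in the order $j=N,\dots,1$.
For the $j$-th factor, iterate the first identity until $m=\lambda_{j-1}$.
The preceding factor is still a multiple of $\varphi_te_{j-1}(\lambda_{j-1})$, and for $j=1$ this vector is zero.
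Hence $\phi_je_j(\lambda_{j-1})$ may be replaced by $e_j(\lambda_{j-1})$, which gives the rule (G).
\end{proof}

\subsection{Total mass and initial state}

For a meromorphic germ $\phi$, let $\Pi_a\phi$ be the sum of its principal parts at the points $a_i$, and $\Pi_b\phi$ the sum of those at the points $b_j$.
Put $\Pi=\Pi_a+\Pi_b$.
Let $E_0$ be the span of $f_{0,1},\dots,f_{0,N}$, and put $\Omega=f_{0,1}\wedge\dots\wedge f_{0,N}$.
Then $\Pi_b$ induces a map $\pi_0:\cR\to E_0$.

\begin{lemma}\label{lem:mass}
We have $\widehat{\pi_0}\ket\lambda=\Omega$ for all $\lambda$, and $\widehat{\pi_0}\widehat\varphi=\prod_j\varphi(b_j)\cdot\widehat{\pi_0}$ for $\varphi\in\cO$.
\end{lemma}
\begin{proof}
Since $\varphi-\varphi(b_j)\in(b_j-y)\cO$, the function $\Pi_b(\varphi f_{0,j})$ is $\varphi(b_j)f_{0,j}$ plus a combination of the $f_{0,i}$ with $i<j$.
The first claim is the case $\varphi=f_{\lambda_j,0}/f_{\lambda_j,0}(b_j)$.
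The second follows from $\Pi_b\varphi=\Pi_b\varphi\Pi_b$.
\end{proof}

Define rational functions $F_{m,j}$ by $F_{m,0}=0$ and, for $1\le j\le N$,
\[
F_{\mu_j,j}=f_{\mu_j,j},\qquad F_{m,j}=\frac{F_{m+1,j}+F_{m,j-1}}{b_j-a_{m+1}}\quad(0\le m<\mu_j).
\]
Thus $F_{0,j}$ is a weighted sum over lattice paths that stop at the right end of a row of $\mu$.
Let $\iota_0:E_0\to\cR$ send $f_{0,j}$ to $F_{0,j}$, and put
\[
\chi_\mu(y,w)=-\sum_{j=1}^N\frac{F_{0,j}(y)}{f_{0,j-1}(w)}.
\]

\begin{lemma}\label{lem:init}
We have $\pi_0\iota_0=1$ and $\widehat{\iota_0}\Omega=\ket\mu$.
Moreover,
\[
(\iota_0\psi)(y)=\oint\chi_\mu(y,w)\psi(w)\frac{dw}{2\pi\ii}\qquad(\psi\in E_0),
\]
where the contour encloses $b_1,\dots,b_N$.
\end{lemma}
\begin{proof}
By \eqref{eq:three} and induction, $F_{m,j}-f_{m,j}$ is a polynomial, so $\pi_0\iota_0=1$.
Each $F_{m,j}$ lies in the span of the $e_i(\mu_i)$.
Therefore $\widehat{\iota_0}\Omega$ is a multiple of $\ket\mu$, and the multiple is $1$ by Lemma \ref{lem:mass}.
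The last claim holds because the residues of $-f_{0,i}/f_{0,j-1}$ sum to $\delta_{ij}$.
\end{proof}

\subsection{The indicator of $\lambda_k\ge m$}

For $0\le m\le M$ and $1\le k\le N$, the formula $Q_{m,k}\phi=f_{m,k}\,\Pi(\phi/f_{m,k})$ defines an operator on $\cR$.
It is not diagonal on the individual factors of $\ket\lambda$, but it detects the event we need.

\begin{prop}\label{prop:ind}
Put $U(z)=1+(z-1)Q_{m,k}$. Then
\[
\oint_{|z|=1/2}\widehat{U(z)}\ket\lambda\,\frac{dz}{2\pi\ii\,z^{N-k+1}(1-z)}=
\begin{cases}\ket\lambda,&\lambda_k\ge m,\\0,&\lambda_k<m.\end{cases}
\]
\end{prop}
\begin{proof}
The vector $\widehat{U(z)}\ket\lambda$ is a polynomial in $z$, and the integral is the sum of its coefficients of degree at most $N-k$.

Suppose $\lambda_k\ge m$.
For $j\le k$, the quotient $e_j(\lambda_j)/f_{m,k}$ is a polynomial, so $U(z)$ fixes $e_j(\lambda_j)$.
Hence $\widehat{U(z)}\ket\lambda$ has degree at most $N-k$, and the integral is its value at $z=1$.

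Suppose $\lambda_k<m$.
For $j\ge k$ we have $\lambda_j-j<m-k$.
The same quotient then vanishes at infinity, so it equals the sum of its principal parts.
Hence $U(z)$ multiplies $N-k+1$ of the factors by $z$, and the integral is zero.
\end{proof}

\section{Determinantal formulas}\label{sec:det}

Take $0\le t_1\le\dots\le t_s$, $0\le m_\ell\le M$ and $1\le k_\ell\le N$.
No ordering of the $m_\ell$ or $k_\ell$ is assumed.
We write
\[
g_0=1,\qquad g_\ell=g_{t_\ell,m_\ell,k_\ell},\qquad
\mathbf{P}=\PP\bigl(\lambda_{k_\ell}(t_\ell)\ge m_\ell\text{ for }1\le\ell\le s\bigr).
\]

\subsection{A determinant of size $N$}

Let $E_\ell^a$ and $E_\ell^b$ be the spaces of rational functions that vanish at infinity and whose denominators divide $\prod_{i\le m_\ell}(y-a_i)$ and $\prod_{k_\ell<j\le N}(b_j-y)$, respectively.
Put $E_\ell=E_\ell^a\oplus E_\ell^b$, and define
\[
\pi_\ell:\cR\to E_\ell,\quad\phi\mapsto\Pi(g_\ell\phi),\qquad
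\iota_\ell:E_\ell\to\cR,\quad\psi\mapsto\psi/g_\ell .
\]
Then $\pi_\ell\iota_\ell=1$ and $\iota_\ell\pi_\ell=\Phi_{t_\ell}^{-1}Q_{m_\ell,k_\ell}\Phi_{t_\ell}$.
Put $U_\ell=1+(z_\ell-1)\iota_\ell\pi_\ell$.

\begin{thm}\label{thm:finite}
With all integrals over $|z_\ell|=1/2$, we have
\[
\mathbf{P}=\oint\!\cdots\!\oint\det{}_{E_0}\bigl(\pi_0U_s\cdots U_1\iota_0\bigr)\prod_{\ell=1}^s\frac{dz_\ell}{2\pi\ii\,z_\ell^{N-k_\ell+1}(1-z_\ell)}.
\]
\end{thm}
\begin{proof}
Start from $\ket\mu=\widehat{\iota_0}\Omega$.
Apply alternately the evolution from $t_{\ell-1}$ to $t_\ell$ (Proposition \ref{prop:evol}, with $t_0=0$) and the $\ell$-th indicator (Proposition \ref{prop:ind}).
Finally apply $\widehat{\pi_0}$.
By Lemma \ref{lem:mass}, the result is $\prod_j\Phi_{t_s}(b_j)\cdot\mathbf{P}\,\Omega$.
The product of the one-particle maps under the integrals is $\pi_0\Phi_{t_s}U_s\cdots U_1\iota_0$.
The second part of Lemma \ref{lem:mass} cancels $\Phi_{t_s}$ against the constant.
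\end{proof}

\subsection{A Fredholm determinant}

Put $z_0=\kappa_0=1$ and $\kappa_\ell=z_\ell-1$ for $\ell\ge1$.
Let $E_0^a=0$, $E_0^b=E_0$, and let $\pi_\ell^a$, $\pi_\ell^b$ be the two components of $\pi_\ell$.
Define an operator $\mathsf{K}$ on $E=\bigoplus_{\ell=0}^sE_\ell$ by
\[
(\mathsf{K}\psi)^a_\ell=\sum_{j<\ell}\kappa_j\pi_\ell^a\iota_j\psi_j,\qquad
(\mathsf{K}\psi)^b_\ell=-\frac1{z_\ell}\sum_{j>\ell}\kappa_j\pi_\ell^b\iota_j\psi_j .
\]

\begin{lemma}\label{lem:block}
We have $\det(\pi_0U_s\cdots U_1\iota_0)=\prod_{\ell\ge1}z_\ell^{N-k_\ell}\cdot\det(1-\mathsf{K})$.
\end{lemma}
\begin{proof}
Put $\phi_\ell=\sum_{j\le\ell}\kappa_j\iota_j\psi_j$, and consider the operator on $E$ whose rows are
\[
\pi_0\phi_s\quad(\text{row }0),\qquad\psi_\ell-\pi_\ell\phi_{\ell-1}\quad(\text{row }\ell\ge1).
\]
Its block indexed by $\ell\ge1$ is unitriangular.
Setting these rows to zero gives $\phi_\ell=U_\ell\phi_{\ell-1}$, so the Schur complement of that block is $\pi_0U_s\cdots U_1\iota_0$.

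Since $g_\ell$ is holomorphic at the $b_j$, we have $\pi_\ell^b=\gamma_\ell\pi_0$ with $\gamma_\ell\psi=\Pi_b(g_\ell\psi)$.
Adding $\gamma_\ell$ times row $0$ to the $b$-component of row $\ell\ge1$ turns that component into
\[
z_\ell\psi_\ell^b+\sum_{j>\ell}\kappa_j\pi_\ell^b\iota_j\psi_j .
\]
Dividing it by $z_\ell$, we obtain $1-\mathsf{K}$.
The claim follows from $\dim E_\ell^b=N-k_\ell$.
\end{proof}

Choose disjoint, smooth, positively oriented Jordan curves $A_1,\dots,A_s$ and $B_0,\dots,B_s$ such that:
\begin{itemize}
\item $A_1$ encloses $a_1,\dots,a_M$, and $A_{\ell+1}$ encloses $A_\ell$,
\item $B_s$ encloses $b_1,\dots,b_N$, and $B_{\ell-1}$ encloses $B_\ell$,
\item the closed regions bounded by $A_s$ and $B_0$ are disjoint; the first contains no $c_t$ of type (G), and the second contains no $c_t$ of type (B).
\end{itemize}
Put $A_0=\emptyset$, and let $\Gamma$ be the union of all the curves.
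For $y\in A_\ell\cup B_\ell$ and $w\in A_j\cup B_j$, define
\begin{equation}\label{eq:kernel}
K(y,w)=\frac{g_\ell(y)}{g_j(y)}\,\frac{\kappa_j}{y-w}\times
\begin{cases}
1,&y\in A_\ell,\ j<\ell,\\
-1/z_\ell,&y\in B_\ell,\ j>\ell,\\
0,&\text{otherwise}.
\end{cases}
\end{equation}
If $\mu\ne\emptyset$, we replace $1/(y-w)$ by $\chi_\mu(y,w)$ when $j=0$.
We let $K$ act on $L^2(\Gamma)$ by integration against $dw/2\pi\ii$.

\begin{thm}[Multi-time formula]\label{thm:Fred}
With all integrals over $|z_\ell|=1/2$, we have
\[
\mathbf{P}=\oint\!\cdots\!\oint\det(1-K)_{L^2(\Gamma)}\prod_{\ell=1}^s\frac{dz_\ell}{2\pi\ii\,z_\ell(1-z_\ell)}.
\]
\end{thm}
\begin{proof}
The kernel is smooth, so $K$ is of trace class.
By Theorem \ref{thm:finite} and Lemma \ref{lem:block}, it is enough to show that $K$ and $\mathsf{K}$ have the same nonzero eigenvalues, with algebraic multiplicities.

For $u\in L^2(\Gamma)$, let $\psi_\ell^a(y)=\oint_{A_\ell}\frac{u(w)}{y-w}\frac{dw}{2\pi\ii}$ for $y$ outside $A_\ell$, and define $\psi_\ell^b$ from $B_\ell$ in the same way.
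Let $\cU$ consist of the $u$ with all $\psi_\ell^a\in E^a_\ell$ and $\psi_\ell^b\in E^b_\ell$.
Let $\cU_0$ consist of the $u$ for which all these functions vanish.
Then $\cU/\cU_0\cong E$, and $K\cU_0=0$.

Let $u\in\cU$.
By the nesting of the curves and Lemma \ref{lem:init}, the restriction of $Ku$ to $A_\ell$ is $\sum_{j<\ell}\kappa_jg_\ell\,\iota_j\psi_j$.
This function is meromorphic inside $A_\ell$, with poles only at the $a_i$.
Its Cauchy integral is therefore $(\mathsf{K}\psi)_\ell^a$.
The same argument applies on $B_\ell$.
So $K$ preserves $\cU$ and induces $\mathsf{K}$ on $\cU/\cU_0$.

Write $K=K'+K''$, where $K'$ consists of the blocks between an $A$-curve and a $B$-curve.
For arbitrary $u$, the restriction of $K'u$ to $A_\ell$ is a sum of functions $g_\ell/g_j$ with $j<\ell$, each multiplied by a function holomorphic inside $A_\ell$.
Its Cauchy integral lies in $E_\ell^a$, and likewise on $B_\ell$.
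Thus $K'$ has range in $\cU$.
The operator $K''$ is nilpotent, because it raises the index on the $A$-curves and lowers it on the $B$-curves.
Hence $K$ is nilpotent on $L^2(\Gamma)/\cU$, which completes the proof.
\end{proof}

\begin{example}
Let $s=N=m_1=k_1=1$ and $\mu=\emptyset$, with one step of type \textup{(C)}.
Then $\mathsf{K}$ sends $(b_1-y)^{-1}$ to $e^{ca_1}(y-a_1)^{-1}$, and $(y-a_1)^{-1}$ to $(1-z)e^{-cb_1}(b_1-y)^{-1}$.
So $\det(1-K)=1-(1-z)e^{-c(b_1-a_1)}$, and the integral is $1-e^{-c(b_1-a_1)}$, as expected.
\end{example}

\section{Characteristic coordinates}\label{sec:coord}

From now on $\mu=\emptyset$.
We assume that there are constants $\alpha,\beta,\delta>0$ with
\begin{equation}\label{eq:assume}
\begin{gathered}
-\alpha\le a_i\le-\delta,\qquad\delta\le b_j\le\beta,\\
c_t\in[\delta,\delta^{-1}],\qquad c_t\in[-\delta^{-1},-\alpha-\delta],\qquad c_t\in[\beta+\delta,\delta^{-1}]
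\end{gathered}
\end{equation}
for steps of types (C), (B) and (G), respectively.

\begin{rem}
The process is unchanged if one constant is added to all $a_i$, all $b_j$, and all $c_t$ of types \textup{(B)} and \textup{(G)}.
So the origin may be placed anywhere between $\sup a_i$ and $\inf b_j$.
This choice selects the characteristic curve $\sH=\sX=0$ along which we observe the process.
\end{rem}

\subsection{The limit theorem}

Let $\mathcal{L}$ be the directed landscape \cite{DOV}, and put $\cH(\xi,\tau)=\mathcal{L}(0,0;\xi,\tau)$ for $\tau>0$.
This is the KPZ fixed point with narrow wedge initial data.
It is a continuous random function, and its one-point laws have no atoms.
We use the following result.

\begin{thm}[Dauvergne--Vir\'ag \cite{DV}]\label{thm:DV}
Let $L$ be the last passage time for exponential weights of rate $1$.
As $n\to\infty$, the field
\[
2^{-4/3}n^{-1/3}\Bigl(L\bigl(\lfloor\tau n+2^{5/3}\xi n^{2/3}\rfloor,\lfloor\tau n\rfloor\bigr)-4\tau n-2^{8/3}\xi n^{2/3}\Bigr)
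\]
converges to $\cH(\xi,\tau)$ in finite-dimensional distributions.
\end{thm}

Regard $\sH,\sX,\sT$ in \eqref{eq:HXT} as functions of the point $P=(t,m,k)\in\mathbb{Z}_{\ge0}^3$.
We say that points $P=P(\ep)$ \textit{tend to} $(h,\xi,\tau)$ if
\[
\ep\,\sH(P)\to h,\qquad\ep^2\,\sX(P)\to\xi,\qquad\ep^3\,\sT(P)\to\tau\qquad(\ep\to0).
\]

\begin{thm}[KPZ limit]\label{thm:KPZ}
Assume \eqref{eq:assume}.
\begin{enumerate}
\item For all $\xi\in\mathbb{R}$ and $\tau>0$, there exist points tending to $(0,\xi,\tau)$.
\item If $(t_\ell,m_\ell,k_\ell)$ tends to $(0,\xi_\ell,\tau_\ell)$ with $\tau_\ell>0$ for $1\le\ell\le s$, then
\[
\Bigl(\ep\,\sH\bigl(t_\ell,\lambda_{k_\ell}(t_\ell),k_\ell\bigr)\Bigr)_{\ell=1}^s\longrightarrow\bigl(\cH(\xi_\ell,\tau_\ell)\bigr)_{\ell=1}^s
\]
in distribution.
\end{enumerate}
\end{thm}

Below, $C$ denotes positive constants that may change from line to line.
They depend only on $\alpha,\beta,\delta$ and on the limits of the points considered.

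\subsection{A positive measure}

For two points $P,P'$, let $\Delta$ denote the value at $P'$ minus the value at $P$.
Put $p(y)=(y+\alpha)(\beta-y)$.

\begin{lemma}\label{lem:rho}
Suppose $\Delta t,\Delta m,\Delta k\ge0$, and let $S=\log(g_{P'}/g_P)$.
There is a positive measure $\rho$ on $[-1/\delta,1/\delta]$ such that
\begin{equation}\label{eq:rho}
S'(y)=\frac{u_0+u_1y}{p(y)}-\frac{y^2}{p(y)}\int\frac{d\rho(\gamma)}{1-\gamma y},
\end{equation}
where $u_0=\alpha\beta\Delta\sH$ and $u_1=2\alpha\beta\Delta\sX+(\beta-\alpha)\Delta\sH$.
Its total mass satisfies
\begin{equation}\label{eq:mass}
\|\rho\|=\alpha\beta\Delta\sT-2(\beta-\alpha)\Delta\sX+\Delta\sH\ \ge\ C^{-1}\Delta t.
\end{equation}
\end{lemma}
\begin{proof}
We have $S'=D+\sum_x\sigma_x/(y-x)$.
Here $D$ is the total duration of the steps of type (C) between $P$ and $P'$, and $x$ runs with multiplicity over the zeros ($\sigma_x=1$) and poles ($\sigma_x=-1$) of $g_{P'}/g_P$.
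The zeros are the $b_j$ and the $c_t$ of type (B).
The poles are the $a_i$ and the $c_t$ of type (G).
In each of the four cases, \eqref{eq:assume} gives $\sigma_xp(x)/x^3\ge0$.

The rational function $(pS'-u_0-u_1y)/y^2$ is regular at $0$, tends to $-D$ at infinity, and has the principal parts $\sigma_xp(x)x^{-2}/(y-x)$.
So \eqref{eq:rho} holds if $\rho$ has mass $D$ at $0$ and mass $\sigma_xp(x)/x^3$ at each $1/x$.
Evaluating this function at $0$ gives the equality in \eqref{eq:mass}.
Every step contributes a mass of at least $C^{-1}$, which gives the inequality.
\end{proof}

\subsection{Ordering and existence of points}

Put $\mathbf{u}_i=(|a_i|^{-1},-a_i^{-2})$ and $\mathbf{v}_j=(b_j^{-1},b_j^{-2})$.
Let $\mathbf{w}_n$ be $(c_n,0)$, $(|c_n|^{-1},-c_n^{-2})$ or $(c_n^{-1},c_n^{-2})$ for the types (C), (B), (G).
Then
\begin{equation}\label{eq:vec}
(\sH,2\sX)=\sum_{n\le t}\mathbf{w}_n-\sum_{i\le m}\mathbf{u}_i-\sum_{j\le k}\mathbf{v}_j .
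\end{equation}
All these vectors have first coordinate in $[C^{-1},C]$.
The slopes of $\mathbf{u}_i$, $\mathbf{w}_n$, $\mathbf{v}_j$ lie respectively in
\[
\Bigl[-\frac1\delta,-\frac1\alpha\Bigr],\qquad\Bigl[-\frac1{\alpha+\delta},\frac1{\beta+\delta}\Bigr],\qquad\Bigl[\frac1\beta,\frac1\delta\Bigr].
\]
The same bounds hold for averages of vectors of one kind.
Thus any average of the $\mathbf{w}_n$ lies uniformly inside the cone spanned by any average of the $\mathbf{u}_i$ and any average of the $\mathbf{v}_j$.
Subtracting \eqref{eq:vec} at two points, we obtain
\begin{equation}\label{eq:cone}
\Delta m=\theta_1\Delta t+O(d),\qquad\Delta k=\theta_2\Delta t+O(d),
\end{equation}
for some $\theta_1,\theta_2\in[C^{-1},C]$, where $d=|\Delta\sH|+|\Delta\sX|$.
We also have
\begin{equation}\label{eq:lip}
|\Delta\sT|\le C(|\Delta t|+|\Delta m|+|\Delta k|).
\end{equation}

\begin{lemma}\label{lem:order}
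Let $P$ and $P'$ tend to $(h,\xi,\tau)$ and $(h',\xi',\tau')$, with $\tau<\tau'$.
Then $\Delta t,\Delta m,\Delta k\ge C^{-1}\ep^{-3}$ for small $\ep$.
\end{lemma}
\begin{proof}
Here $d=O(\ep^{-2})$.
By \eqref{eq:cone} and \eqref{eq:lip}, the three differences have the same sign and have absolute value at least $C^{-1}\ep^{-3}$.
If they were negative, \eqref{eq:mass} applied to the pair $P',P$ would give $\|\rho\|<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:KPZ} (1)]
Extend the last two sums in \eqref{eq:vec} piecewise linearly to real $m,k\ge0$.
For $t\ge C\ep^{-2}$, the vector $\sum_{n\le t}\mathbf{w}_n-(0,2\xi\ep^{-2})$ has slope strictly between $-1/\alpha$ and $1/\beta$.
For such $t$, the equation $\sH=0$ defines a path from a point $(m,0)$ to a point $(0,k)$.
Along it, the slope of $\sum\mathbf{u}_i+\sum\mathbf{v}_j$ passes from at most $-1/\alpha$ to at least $1/\beta$.
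So the path contains a solution of $\sX=\xi\ep^{-2}$.
Rounding gives a point $P_t$ with $\sH=O(1)$ and $\sX=\xi\ep^{-2}+O(1)$.

By \eqref{eq:cone} and \eqref{eq:lip}, $\sT(P_t)=O(\ep^{-2})$ at the first admissible $t$, and $\sT(P_{t+1})-\sT(P_t)=O(1)$.
By \eqref{eq:mass}, $\sT(P_t)\to\infty$ as $t\to\infty$.
Hence $\sT(P_t)=\tau\ep^{-3}+O(1)$ for some $t$.
\end{proof}

\section{Convergence to the KPZ fixed point}\label{sec:limit}

Let $P_\ell=(t_\ell,m_\ell,k_\ell)$ tend to $(h_\ell,\xi_\ell,\tau_\ell)$, where $0<\tau_1<\dots<\tau_s$.
Put $P_0=(0,0,0)$ and $h_0=\xi_0=\tau_0=0$.
By Lemma \ref{lem:order}, the $P_\ell$ increase in every coordinate for small $\ep$.
We apply Theorem \ref{thm:Fred} with $M=m_s$ and $N=k_s$.
Multiplying the $g_\ell$ by constants conjugates $K$, so we may assume $g_\ell(0)=1$.

\subsection{Choice of contours}

One family of contours will serve for all environments.
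Put
\[
V(y)=\alpha\log|1+y/\alpha|+\beta\log|1-y/\beta|,\qquad
dV=-(\alpha+\beta)\Re\frac{y\,dy}{p(y)} .
\]
The only critical point of $V$ is $0$, and $V$ increases with $|\Im y|$.
For $\eta>0$, the set $\{V=-\eta\}$ consists of two smooth ovals, symmetric about the real axis.
The left oval lies in $\Re y<0$ and encloses $-\alpha$.
The right oval lies in $\Re y>0$ and encloses $\beta$.
They grow as $\eta$ decreases, and tend to the two loops of a figure eight with its node at $0$.

Near $0$ we have $V=-v\Re(\varkappa(y)^2)$, where $v=(\alpha+\beta)/(2\alpha\beta)$ and $\varkappa(y)=y+O(y^2)$ is a holomorphic coordinate.
Let $A_\ell$ be the left oval with $\eta=(2s+2-\ell)v\ep^2$, and $B_\ell$ the right oval with $\eta=(\ell+1)v\ep^2$.
By \eqref{eq:assume}, these curves meet the requirements of Theorem \ref{thm:Fred} for small $\ep$.
They have bounded length, and they stay at a fixed distance from $-\alpha$ and $\beta$.

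\begin{lemma}\label{lem:decay}
Put $G_\ell(\zeta)=\exp(h_\ell\zeta+\xi_\ell\zeta^2-\tau_\ell\zeta^3/3)$.
Then $g_\ell(\ep\zeta)\to G_\ell(\zeta)$ locally uniformly.
Moreover,
\[
\Bigl|\frac{g_\ell(\ep\zeta)}{g_j(\ep\zeta)}\Bigr|\le Ce^{-|\zeta|^3/C}
\]
if $\ep\zeta\in A_\ell$ and $j<\ell$, or if $\ep\zeta\in B_\ell$ and $j>\ell$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{lem:rho} to two of the points $P_0,\dots,P_s$.
Then
\[
u_0=O(\ep^{-1}),\qquad u_1=O(\ep^{-2}),\qquad C^{-1}\ep^{-3}\le\|\rho\|\le C\ep^{-3}.
\]
So $S'=O(\ep^{-3})$ on the disc $|y|\le\delta/2$.
By Cauchy's estimates, the remainder in \eqref{eq:HXT} is $O(\ep^{-3}|y|^4)$ near $0$, which proves the first claim.

Write $S=S_1+S_2$ according to the two terms of \eqref{eq:rho}, with $S_1(0)=S_2(0)=0$.
On the ovals, $|\Re S_1(\ep\zeta)|\le C(|\zeta|+|\zeta|^2)$.
It therefore suffices to prove
\begin{equation}\label{eq:goal}
\pm\Re S_2(y)\le C-C^{-1}\ep^{-3}|y|^3,
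\end{equation}
with the sign $+$ on the left ovals and $-$ on the right ovals.
By symmetry we may assume $\Im y>0$.

Near $0$ we have $S_2(y)=-\frac{\|\rho\|}{3\alpha\beta}y^3(1+O(|y|))$, and on the ovals $\Re y^2=O(\ep^2+|y|^3)$.
Fix $r$ small and $C_1$ large.
For $C_1\ep\le|y|\le r$, the argument of $y$ is then within $\pi/24$ of $3\pi/4$ on the left ovals, and of $\pi/4$ on the right ovals.
This gives \eqref{eq:goal} in that range.
For $|y|\le C_1\ep$, the function $S_2$ is bounded.

Now follow the upper half of an oval, starting from its real point near $0$.
Along it, $y\,dy/p(y)=\ii\,d\omega$ with $d\omega$ real and nonzero.
At the starting point one sees that $d\omega<0$ on a left oval and $d\omega>0$ on a right oval.
By \eqref{eq:rho},
\[
d\Re S_2=\Im\Bigl(\int\frac{y\,d\rho(\gamma)}{1-\gamma y}\Bigr)d\omega
=\Im y\int\frac{d\rho(\gamma)}{|1-\gamma y|^2}\;d\omega .
\]
Since $\rho$ is positive, $\pm\Re S_2$ decreases along the path.
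Its value at the first point with $|y|=r$ is at most $-C^{-1}\ep^{-3}$.
The ovals are bounded, so \eqref{eq:goal} follows for $|y|\ge r$.
\end{proof}

\subsection{Limit of the determinant}

\begin{prop}\label{prop:limit}
As $\ep\to0$, we have $\mathbf{P}\to\PP(\cH(\xi_\ell,\tau_\ell)\le h_\ell\text{ for }1\le\ell\le s)$.
\end{prop}
\begin{proof}
On any two of our curves, the values of $V$ differ by at least $v\ep^2$.
In an $\ep$-neighborhood of the curves, $|\nabla V(y)|\le C|y|$.
Hence $|\zeta-\zeta'|\ge C^{-1}/(1+|\zeta|)$ when $\ep\zeta$ and $\ep\zeta'$ lie on different curves.
With Lemma \ref{lem:decay}, this gives
\[
\ep\,|K(\ep\zeta,\ep\zeta')|\le C(1+|\zeta|)e^{-|\zeta|^3/C},
\]
uniformly in $\zeta'$ and in $|z_\ell|=1/2$.

Near $0$, we parametrize $A_\ell$ and $B_\ell$ by $y=\varkappa^{-1}(\ep\zeta)$.
Here $\zeta$ runs over the left branch of $\Re\zeta^2=2s+2-\ell$ and the right branch of $\Re\zeta^2=\ell+1$, respectively.
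Then $y/\ep\to\zeta$ and $dy/\ep\to d\zeta$.
On the rest of the curves the kernel is exponentially small.
By Hadamard's inequality, the $n$-th term of the Fredholm series is at most $C^nn^{n/2}/n!$.
By dominated convergence, $\det(1-K)$ tends to the Fredholm series of the kernel \eqref{eq:kernel} on these hyperbolas, with $G_\ell$ in place of $g_\ell$.
The same bound lets us pass to the limit in the integrals over $z_\ell$.
Thus $\mathbf{P}$ has a limit, and this limit depends only on the numbers $h_\ell,\xi_\ell,\tau_\ell$.

We evaluate it in the homogeneous case $a_i=-\frac12$, $b_j=\frac12$, with all steps of type (C) and $c_t=1$.
Then $\sH=t-2m-2k$, $\sX=2(m-k)$ and $\sT=8(m+k)$.
With $\ep=2^{-4/3}n^{-1/3}$, the point given by
\[
t=\lfloor4\tau n+2^{8/3}\xi n^{2/3}+2^{4/3}hn^{1/3}\rfloor,\quad
m=\lfloor\tau n+2^{5/3}\xi n^{2/3}\rfloor,\quad k=\lfloor\tau n\rfloor
\]
tends to $(h,\xi,\tau)$.
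The claim now follows from Example \ref{ex:lpp} and Theorem \ref{thm:DV}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:KPZ} (2)]
Put $Y_\ell=\ep\,\sH(t_\ell,\lambda_{k_\ell}(t_\ell),k_\ell)$.

Suppose first that the $\tau_\ell$ are distinct, and number them increasingly.
When $m$ increases by one, $\sH$ decreases by an amount in $[1/\alpha,1/\delta]$.
Given $h_\ell\in\mathbb{R}$, let $m'_\ell$ be the least integer $m\ge0$ with $\ep\,\sH(t_\ell,m,k_\ell)\le h_\ell$.
Then $Y_\ell\le h_\ell$ if and only if $\lambda_{k_\ell}(t_\ell)\ge m'_\ell$.
Lemma \ref{lem:order} gives $m_\ell\ge C^{-1}\ep^{-3}$, so $m_\ell'=m_\ell+O(\ep^{-1})$ and $(t_\ell,m'_\ell,k_\ell)$ tends to $(h_\ell,\xi_\ell,\tau_\ell)$.
Proposition \ref{prop:limit} gives the result.

In general, take $\eta>0$ so small that the numbers $\tau_\ell+\ell\eta$ are distinct.
By part (1) there are points tending to $(0,\xi_\ell,\tau_\ell+\ell\eta)$.
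Let $Y_\ell^\eta$ be the corresponding random variables.
The case already proved gives the limit law of $(Y_\ell^\eta)_\ell$, and that of each pair $(Y_\ell,Y_\ell^\eta)$.
Since $\cH$ is continuous, for every $r>0$ we have
\[
\lim_{\eta\to0}\limsup_{\ep\to0}\PP\bigl(|Y_\ell-Y_\ell^\eta|\ge r\bigr)=0 .
\]
Also $\cH(\xi_\ell,\tau_\ell+\ell\eta)\to\cH(\xi_\ell,\tau_\ell)$ almost surely as $\eta\to0$.
Therefore $(Y_\ell)_\ell$ converges in distribution to $(\cH(\xi_\ell,\tau_\ell))_\ell$.
\end{proof}

\end{document}
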